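\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Singular orbits and non-repelling cycles without dynamic rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
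We prove that every non-repelling cycle of an entire transcendental map of finite type has a singular orbit of its own. This orbit accumulates on the cycle, or on the boundaries of its Siegel disks, but on no other Cremer cycle and on almost no boundary point of any other Siegel disk. A corresponding statement holds for all maps of bounded type. Benini and Fagella obtained such results assuming that dynamic rays exist and that periodic rays land. We remove both assumptions, replacing the rays by an estimate on winding numbers and harmonic measure.
\end{abstract}

\section{Introduction}

Let $f:\C\to\C$ be an entire transcendental map. Its set of \emph{singular values} $S(f)$ is the closure of the set of its critical and asymptotic values. The map is of \emph{finite type}, written $f\in\SS$, if $S(f)$ is finite, and of \emph{bounded type}, written $f\in\BB$, if $S(f)$ is bounded. We shall work in the larger class
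\[
\CC=\{f \text{ entire transcendental}\mid f \text{ is bounded on some curve tending to }\infty\}.
\]
We have $\SS\subset\BB\subset\CC$ by \cite{EL92}, and iterates of maps in $\CC$ belong to $\CC$.

Every non-repelling cycle needs singular values. Attracting and parabolic basins contain one, while Cremer points and boundaries of Siegel disks lie in the closure of the singular orbits. The Fatou--Shishikura inequality \cite{Sh87}, extended to $\SS$ in \cite{EL92,GK86}, bounds the number of non-repelling cycles by the number of singular values. Its proofs by perturbation, and Epstein's proof by quadratic differentials \cite{Ep}, count dimensions. They do not say which orbit serves which cycle, and they leave open the possibility that a single orbit serves all Cremer cycles.

For polynomials this possibility was ruled out by Kiwi \cite{Ki00}, using the theorem of Goldberg and Milnor \cite{GM93} that pairs of periodic rays separate non-repelling cycles; see also \cite{BCLOS16}. Benini and Fagella carried this approach over to transcendental maps \cite{BF15,BF17}. Their main theorem \cite[Theorem 1.3]{BF17} traps singular orbits in the \emph{basic regions} cut out by periodic rays. It has two hypotheses: $f$ is a finite composition of maps of finite order in $\BB$, so that rays exist \cite{RRRS}, and all periodic rays land. The same hypotheses are made in \cite{BF20}. Landing is known for exponential maps with non-escaping singular value \cite{Re06} and for maps with bounded postsingular set. For the latter, Benini and Rempe \cite{BR20} proved a landing theorem with no condition on the order, and suggested that it should extend \cite{BF17} to those maps. For unbounded singular orbits, landing is recorded in \cite{BR20} as open even in the cosine family.

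In this paper we dispense with both hypotheses. For a Siegel cycle $\XX$, let $\Delta_\XX$ be the union of its Siegel disks. For any other cycle put $\Delta_\XX=\XX$. In both cases write $\partial\XX=\partial\Delta_\XX$. We denote by $\omega(z)$ the $\omega$-limit set of $z$ in $\C$. For maps of finite type we obtain the following.

\begin{prop}[Fatou--Shishikura inequality]\label{FS}
Let $f\in\SS$. To every non-repelling cycle $\XX$ one can assign a singular value $v_\XX$ such that
\begin{enumerate}
\item[\rm(1)] $\omega(v_\XX)\supset\partial\XX$;
\item[\rm(2)] $\omega(v_\XX)$ contains no point of any other attracting, Siegel or Cremer cycle, and it meets the boundary of each Siegel disk not belonging to $\XX$ in a set of zero harmonic measure.
\end{enumerate}
Distinct cycles are assigned singular values with distinct grand orbits.
\end{prop}

Only irrationally indifferent cycles present any difficulty. For them our main theorem provides a closed set which plays the role of the basic regions, and it allows infinitely many singular values.

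\begin{thm}[Singular orbits trapped without rays]\label{main}
Let $f\in\CC$ and let $\XX$ be a Cremer or Siegel cycle. There is a closed set $F\supset\partial\XX$ with $f(F)\subset F$ and with the following properties. It contains no Cremer point outside $\XX$ and meets no attracting or parabolic basin. It is disjoint from each Siegel disk not belonging to $\XX$, and meets the boundary of such a disk in a set of zero harmonic measure. Moreover, at least one of the following holds.
\begin{enumerate}
\item[\rm(1)] There is a singular value $v\in F$ with $\partial\XX\subset\omega(v)\subset F$.
\item[\rm(2)] There are distinct singular values $s_j$ and integers $n_j\to\infty$ such that, as $j\to\infty$, the orbit segments $\{f^n(s_j)\}_{n\le n_j}$ accumulate at every point of $\partial\XX$ and at no point of $\C\setminus F$.
\end{enumerate}
If $f\in\BB$, then $F$ always contains a singular orbit, and {\rm(1)} holds unless $F$ contains an accumulation point of $S(f)$.
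\end{thm}

The theorem rests on a statement in which singular values do not appear. A \emph{generic point} of an irrationally indifferent fixed point is the point itself in the Cremer case. In the Siegel case it is, roughly, a point of the boundary of the disk whose orbit is dense in that boundary (Definition~\ref{generic}). We show that invariant continua cannot come close to generic points, even if invariance is allowed to fail on a small disk.

\begin{thm}[Isolation]\label{isolation}
Let $f\in\CC$ have an irrationally indifferent fixed point with generic point $w$. Let $\Delta$ be its Siegel disk, or $\Delta=\{w\}$ in the Cremer case. Let $w^*$ be a point whose orbit does not tend to $\infty$ and is disjoint from the orbit of $w$. Then for every sufficiently small $\eps>0$ there is a closed disk $U$ centered at $w^*$ such that no path-connected compact set $K\subset\C$ satisfies
\begin{equation}\label{K}
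f(K)\subset K\cup U,\qquad K\cap(\Delta\cup B(w,\eps))=\emptyset,\qquad K\cap\partial B(w,\eps)\neq\emptyset.
\end{equation}
\end{thm}

\begin{cor}[Boundaries of Fatou components]\label{boundaries}
Let $f\in\CC$, and let $V$ be a Siegel disk or a periodic component of an attracting or parabolic basin. Then $\partial V$ contains no Cremer point and no generic point of a Siegel disk other than $V$. In particular it meets the boundary of such a disk in a set of zero harmonic measure.
\end{cor}

That boundaries of Siegel disks contain no Cremer points was known for polynomials \cite{GM93}, under the two hypotheses above \cite{BF15}, and for disks from which $\infty$ is accessible \cite{JF}.

The proof of Theorem~\ref{isolation} runs as follows. If $K$ is close to $w$, then in a conformal coordinate on the complement of $K$ the map $f$ is nearly a rotation, up to a small distance $t$ from the unit circle. The point $\infty$ does not rotate, and so the way out to $\infty$ passes through a crosscut of harmonic measure at most $Ce^{-c/\sqrt t}$. On the other hand, a second sheet of $f$ is visible with probability at least $ct^2$. Hence each application of $f$ doubles the number of turns that $K$ makes around the fixed point, at the cost of a factor $Ct^{-2}$ in harmonic measure. A compact set cannot sustain this. The argument is in the spirit of the Snail Lemma. The use of windings of Brownian paths under entire maps goes back to Davis's proof of Picard's theorem \cite{Da75}.

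Some natural statements remain out of reach. We do not prove that $v_\XX$ is recurrent, as one can for irrationally indifferent cycles of polynomials \cite{BCLOS16}; see \cite{RvS11} for partial transcendental versions of the theorem of Ma\~n\'e used there. We do not exclude accumulation at repelling or parabolic periodic points. Doing so would settle, for these maps, the old question of whether the boundary of a Siegel disk can contain a periodic point. (Proposition 1.2 of \cite{BF17} is worded for all other non-repelling cycles, but its proof applies to those lying inside basic regions, which parabolic cycles need not do.) The conclusions of \cite{BF17} that are phrased in terms of rays hold for our orbits whenever the hypotheses of that paper do (Remark~\ref{rays}), but we have no general substitute for them. Finally, we do not know whether Theorem~\ref{main} holds outside $\CC$.

Section~\ref{background} collects the tools we need. Theorem~\ref{isolation} is proved in Section~\ref{continua}, and the remaining statements are deduced from it in Section~\ref{singular}.

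\section{Background}\label{background}

We write $B(z,r)$ for the open disk with center $z$ and radius $r$, and put $\D_r=B(0,r)$ and $\D=\D_1$. See \cite{Be93} for the basic properties of the Julia set $J(f)$.

The \emph{hull} of a compact set $L\subset\C$ is the union of $L$ and its bounded complementary components. By the maximum principle, $f$ maps the hull of $L$ into the hull of $f(L)$. If $\Gamma$ is a closed curve and $x\notin f(\Gamma)$, the argument principle gives
\begin{equation}\label{argument}
\wind(f\circ\Gamma,x)=\sum_{f(z)=x}\wind(\Gamma,z),
\end{equation}
where preimages are counted with multiplicity. We call $\Gamma$ \emph{positive} if all its winding numbers are non-negative. By \eqref{argument}, images of positive curves are positive.

The hypothesis $f\in\CC$ is used only through the following lemma.

\begin{lem}\label{barrier}
Let $f\in\CC$. There are a simple, locally finite polygonal path $\delta$ from $0$ to $\infty$ and a non-empty closed set $A$, disjoint from $\delta$, such that $f(A)\subset A$, every orbit in $A$ tends to $\infty$, and every component of $A$ is unbounded.
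\end{lem}

\begin{proof}
Since $f$ is bounded on a neighborhood of some curve tending to $\infty$, we can choose $\delta$ with $\sup_\delta|f|<\infty$. Let $M(r)=\max_{|z|=r}|f(z)|$ and
\[
A=\{z:|f^n(z)|\ge M^n(R_0)\text{ for all }n\ge1\},
\]
with $R_0>\sup_\delta|f|$ large. This set is closed, forward invariant, escaping and disjoint from $\delta$. It is non-empty and all its components are unbounded by the results of Eremenko and of Rippon and Stallard on the fast escaping set; see \cite[Theorem 1.1 and Section 2]{RS12}.
\end{proof}

\begin{defn}[Generic points]\label{generic}
A Cremer point is its own generic point. Let $\Delta$ be a Siegel disk of period $q$. A point $w\in\partial\Delta$ is \emph{generic} if its orbit contains no critical point and, for every multiple $p$ of $q$, its orbit under $f^p$ is dense in $\partial\Delta$.
\end{defn}

Almost every point of $\partial\Delta$ with respect to harmonic measure is generic. Indeed, the radial limits of the linearizing map $\D\to\Delta$ are finite almost everywhere and semiconjugate an ergodic rotation to $f^p$. Moreover, harmonic measure has no atoms and gives positive mass to every open set meeting $\partial\Delta$. In the same way, $f$ carries the harmonic measure of each disk of the cycle, seen from its center, to that of the next. Hence a generic point $w$ of a cycle $\XX$ is recurrent and satisfies $\omega(w)=\partial\XX$. In the Siegel case it is not preperiodic.

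It is convenient to express harmonic measure in terms of planar Brownian motion, which is conformally invariant up to a change of time, is recurrent, and does not hit points. We use the following standard facts, in which $C,c>0$ are absolute constants. The first two come from the projection theorems of Beurling and Hall \cite[Chapter III]{GaM05}, and the third is the usual estimate in a strip.
\begin{enumerate}
\item[(B1)] Suppose that a continuum $K$ meets both boundary circles of the annulus $\{a<|z-x|<b\}$. Then a Brownian path started on either side of the annulus crosses it before hitting $K$ with probability at most $C\sqrt{a/b}$.
\item[(B2)] Let $E\subset\D$ be connected, relatively closed and not compact. If a Brownian path from $0$ hits $E$ before $\partial\D$ with probability $p$, then $\diam E\le Cp$.
\item[(B3)] For $s<1/2$, a Brownian path in $\{1-s<|\zeta|<1\}$ changes its argument by $\kappa$ before leaving this annulus with probability at most $Ce^{-c\kappa/s}$.
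\end{enumerate}
We also need to lift Brownian paths.
\begin{enumerate}
\item[(B4)] Let $x'$ be a non-critical point and $x=f(x')$. Almost surely, a Brownian path from $x$ has a unique lift under $f$ starting at $x'$ and defined for all time, and this lift is a time-changed Brownian path. The lifts from two different non-critical preimages are distinct at all times.
\end{enumerate}
To see this, map a Brownian path from $x'$ forward. It avoids the critical points, and its image is a time-changed Brownian path whose clock tends to infinity by recurrence. The rest follows from the uniqueness of lifts.

We end with two elementary lemmas. The first is essentially due to Landau.

\begin{lem}[Near rotations]\label{landau}
Let $|\mu|=1$.
\begin{enumerate}
\item[\rm(a)] If $b:\D\to\D$ is holomorphic, $b(0)=0$ and $b'(0)=(1-s)\mu$ with $0\le s<1/9$, then $b$ has an inverse branch on $\D_{1-3\sqrt s}$ fixing $0$.
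\item[\rm(b)] If $0<t<1/100$ and $\phi:\D_{1-t}\to\D$ is holomorphic with $\phi(0)=0$ and $\phi'(0)=\mu$, then $|\phi(\zeta)-\mu\zeta|\le5\sqrt t$ for $|\zeta|\le1-\sqrt t$, and $\phi(\D_{1-2\sqrt t})\supset\D_{1-7\sqrt t}$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $1-b(z)/(\mu z)$ has non-negative real part and value $s$ at $0$. Hence $|b(z)-\mu z|\le2s/(1-|z|)$. For $s>0$, Rouch\'e's theorem on $|z|=1-\sqrt s$ gives (a), and for $s=0$ the map is a rotation. For (b), apply the same inequality to $b(z)=\phi((1-t)z)$, noting that $1-|z|\ge\sqrt t/2$ in the relevant range. Then use Rouch\'e's theorem again.
\end{proof}

\begin{lem}[Positive loops]\label{loops}
Let $\ell$ be a simple, locally finite polygonal path from $\xi$ to $\infty$. Let $\gamma$ be a path whose lift to the universal cover of $\C\setminus\{\xi\}$ meets $k+1\ge2$ consecutive lifts of $\ell$. Then there is a positive closed curve $\Gamma$ with $\wind(\Gamma,\xi)=k$ which consists of a path in the trace of $\gamma$ with endpoints on $\ell$, and of the subarc of $\ell$ joining these endpoints.
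\end{lem}

\begin{proof}
After an orientation-preserving homeomorphism we may assume that $\ell=[0,\infty)$. A suitable lift of $\gamma$ under $\exp$ contains an arc which joins the two sides of the strip $\{0<\operatorname{Im}z<2\pi k\}$ and otherwise lies inside it. Let $P$ be the part of the strip between this arc and the line $\operatorname{Re}z=-L$, with $L$ large. Up to cancelling segments, $\exp(\partial P)$ consists of a curve $\Gamma$ of the required form and of the circle $|z|=e^{-L}$ traversed $k$ times clockwise. Its winding number about $x$ is the number of preimages of $x$ in $P$. Taking $x=0$ gives $\wind(\Gamma,0)=k$, and letting $L\to\infty$ gives positivity.
\end{proof}

\section{Invariant Continua and Indifferent Points}\label{continua}

This section contains the proof of Theorem~\ref{isolation}. We place the fixed point at $0$ and denote its multiplier by $\lambda$. Suppose that the theorem fails. Then there are arbitrarily small $\eps$ for which a set $K$ as in \eqref{K} exists for every choice of $U$. All limits below are taken as $\eps\to0$ through such values, and $\eps$ is always assumed small. The letters $C,c$ denote positive constants which may change from line to line and do not depend on $\eps$, $U$ or $K$.

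\subsection*{The setup}

Let $\delta$ and $A$ be given by Lemma~\ref{barrier}. Fix $x_0\in A$, put $I=[0,x_0]$, and choose $R>|w|+1$ with $f(I)\subset\D_{R-1}$. Choose $C_0$ so that $2\pi C_0$ bounds both of the following:
\begin{itemize}
\item the oscillation on $\ov{\D_R}\setminus\delta$ of a continuous branch of $\arg z$ on $\C\setminus\delta$;
\item the absolute value of the increment of $\arg(z-x)$ along any subpath of $f|_I$, for any $x$ not on that subpath.
\end{itemize}
The second bound exists because $f|_I$ splits into finitely many arcs which are graphs over lines, and a graph subtends less than a full turn at any point off it. Set
\[
C_1=3C_0+11,\qquad\theta=|\arg\lambda|\in(0,\pi),\qquad\kappa=\theta/100.
\]
Choose $m$ so that every point of the unit circle is within angle $\kappa$ of one of $1,\lambda,\dots,\lambda^m$. Using the recurrence of $w$, choose
\[
N\ge m+1+\log_2(C_1+3)\quad\text{with}\quad|f^N(w)|<R-1.
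\]

Take $U\subset B(w^*,\eps)$ and a point $y_0\in K\cap\partial B(w,\eps)$. For fixed $i$ we have $f^i(y_0)\to f^i(w)\ne w^*$. Hence
\begin{equation}\label{orbit}
f^i(y_0)\in K\quad\text{for each fixed $i$ and small $\eps$.}
\end{equation}
Put $d=\eps$ in the Cremer case and $d=1$ in the Siegel case. Then $\diam K\ge cd$ and $\dist(0,K)\ge cd$.

Let $\rho>0$ be small. In the Cremer case put $z_0=(1-\rho)y_0$. In the Siegel case choose $z_0\in\Delta\cap B(w,\rho)$, independent of $\eps$. Define
\[
\alpha_i=f^i([z_0,y_0]),\qquad0\le i\le N.
\]
For small $\rho$ and then small $\eps$, these arcs are pairwise disjoint graphs over lines. They avoid $A$ and a fixed neighborhood of $\{w^*,\dots,f^N(w^*)\}$, and $\alpha_N\subset\D_R$. Moreover $\diam\alpha_i\le C\rho d$ and $\dist(0,\alpha_i)\ge cd$, with constants independent of $\rho$. In the Siegel case all this holds because the points $f^i(w)$ are distinct, non-critical and non-escaping. In the Cremer case it holds because $f^i(y_0z)/y_0\to\lambda^iz$. By (B1), a Brownian path from $0$ hits $\alpha_i$ before $K$ with probability at most $C\sqrt\rho$. We fix $\rho$ so small that the diameter bound which (B2) gives for this probability is less than $\kappa/10$.

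If $K\cap U=\emptyset$, then $f(K)\subset K$ by connectedness and \eqref{orbit}, and we put $Z=\emptyset$. Otherwise we put $Z=U\cup f(U)\cup\dots\cup f^N(U)$. In both cases $K\cup Z$ is connected, it contains $f^i(K)$ for $i\le N$, and $Z$ avoids the arcs $\alpha_i$. When $U$ is small, $Z$ is covered by $N+1$ small disks, each of which meets $K$.

\begin{lem}\label{outside}
If $U$ is small enough in terms of $\eps$, then $K\cup Z$ is disjoint from $A$ and does not separate $0$ from $\infty$.
\end{lem}

\begin{proof}
Let $V=B(w,\eps/2)$. Since $w\in J(f)$, some image $f^n(V)$ meets $A$. The orbit of $w^*$ avoids the closed set $A$, so for small $U$ we have $f^i(U)\cap A=\emptyset$ for $i\le N+n$. The orbit of a point of $K$ either stays in $K$ or enters $U$, and therefore $K\cap A=\emptyset$. Thus both $K\cup Z$ and $f^n(K\cup Z)$ avoid $A$. As the components of $A$ are unbounded, the hull of $f^n(K\cup Z)$ avoids $A$ as well. So $V$ is not contained in the hull of $K\cup Z$. Finally, for small $U$ the set $K\cup Z$ avoids $V$ and a fixed path from $0$ to $w$ in $\Delta\cup B(w,\eps)$.
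\end{proof}

Let $\Omega\supset\Omega^+$ be the components of $\widehat\C\setminus K$ and $\widehat\C\setminus(K\cup Z)$ containing $\infty$. Both are simply connected and contain $0$. Let $\psi:\D\to\Omega$ be the Riemann map with $\psi(0)=0$ and $\psi^{-1}(\infty)>0$. We call $\psi^{-1}$ the \emph{disk coordinate} and write $D_r=\psi(\D_r)$.

For an open set $Q\subset\Omega$, let $\pi_Q(x)$ be the probability that a Brownian path from $x$ meets $\Omega\setminus Q$ before $K$. Put
\[
\pi(Q)=\pi_Q(0),\qquad\eta=\pi(\Omega^+).
\]
By (B1), for fixed $\eps$ we can make $\eta$ as small as we like by shrinking $U$, uniformly in $K$.

We call $Q$ \emph{full} if $\Omega\setminus Q$ has no compact component. Simply connected domains are full, and so are the sets $\{h>a\}$ with $h$ harmonic on $\Omega$. Components and finite intersections of full sets are full. For full $Q$ we have
\begin{equation}\label{harnack}
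Q\supset D_{1-C\pi(Q)},\qquad\pi_Q(x)\le C\pi_Q(x')\quad\text{for }x,x'\in\ov{D_{1/3}}.
\end{equation}
The inclusion follows from (B2). The inequality is Harnack's if $Q\supset D_{1/2}$. Otherwise $\Omega\setminus Q$ joins $D_{1/2}$ to $\partial\Omega$, and then $\pi_Q\ge c$ on $\ov{D_{1/3}}$.

Let $t\in(0,1)$ be the smallest number such that $D_{1-t}$ contains neither $\infty$ nor a point of $Z$, and such that the branch of $f^{-1}$ fixing $0$ extends holomorphically to $D_{1-t}$. Since $f(K)\subset K\cup Z$, this branch takes values in $\Omega$. In the disk coordinate it is a map $\phi:\D_{1-t}\to\D$ with $\phi'(0)=\bar\lambda$. So for small $t$, Lemma~\ref{landau}(b) shows that in the disk coordinate
\begin{equation}\label{rotation}
|f(\zeta)-\lambda\zeta|\le5\sqrt t\qquad\text{for }|\zeta|<1-7\sqrt t.
\end{equation}

\begin{lem}\label{depth}
The disk $U$ can be chosen, depending on $\eps$, so that $\eta\le e^{-1/t}$ and $t\to0$ as $\eps\to0$.
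\end{lem}

\begin{proof}
We first show that $t\ge t_0(\eps)>0$ for all small $U$. Let $V=B(w,\eps/2)$. Comparing the hyperbolic metrics of $\Omega$ and $\Delta\cup B(w,\eps)$, we get $V\subset D_r$ with $r=r(\eps)<1$. By Montel's theorem, finitely many images of $V$ cover $\ov{B(w,1)}$ except for an arbitrarily small disk. Since $\diam K\ge cd$, there is $i_0=i_0(\eps)$ such that $f^i(V)$ meets $K$ for some $i\le i_0$. If $t$ were small enough in terms of $r$ and $i_0$, then \eqref{rotation} would give $f^i(V)\subset\Omega$ for all $i\le i_0$. This proves the claim. Now choose $U$ so that $\eta\le\min(\eps,e^{-1/t_0})$.

In the Siegel case, $\Omega\supset\Delta$, and by \eqref{orbit} every point of $\partial\Delta$ is a limit of points of $K$. So $\Omega\to\Delta$ in the sense of Carath\'eodory. In the Cremer case $\Omega/\eps\to\D$ in the same way. By the kernel theorem, for each $r<1$ the set $D_r$ is eventually contained in $\Delta$, respectively in $B(0,\eps)$, where the inverse branch is defined. It also avoids $Z$, by \eqref{harnack}. Hence $t\to0$.
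\end{proof}

From now on $U$ is chosen in this way.

\subsection*{Two estimates on harmonic measure}

The first estimate is the place where the rotation is used.

\begin{lem}[A thin crosscut]\label{thin}
One of the arcs $\alpha_0,\dots,\alpha_{m+1}$ contains a crosscut $\sigma$ of $\Omega$ which separates $0$ from $\infty$, and such that the component $Q_0$ of $\Omega\setminus\sigma$ containing $0$ satisfies $\pi(Q_0)\le Ce^{-c/\sqrt t}$.
\end{lem}

\begin{proof}
The hyperbolic distance from $0$ to $z_0$ in $\Omega$ is bounded independently of $\eps$. By \eqref{rotation}, in the disk coordinate $f^i(z_0)=\lambda^iz_0+o(1)$ for $i\le m+1$. Fix $1/2<r_1<r_2<1$, independent of $\eps$, so that these points lie in $D_{r_1}$. Put
\[
\Sigma=\ov{D_{r_1}}\cup\alpha_0\cup\dots\cup\alpha_m,\qquad\Sigma^+=\ov{D_{r_2}}\cup\alpha_0\cup\dots\cup\alpha_{m+1}.
\]
Then $f(\Sigma)\subset\Sigma^+$ and $\Sigma^+\cap Z=\emptyset$. Let $O\supset O^+$ be the components of $\Omega\setminus\Sigma$ and $\Omega\setminus\Sigma^+$ containing $\infty$. In this proof closures are taken in $\Omega$.

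By the choice of $\rho$, the part of $\alpha_i$ from $f^i(z_0)$ to its first point on $K$ has diameter less than $\kappa/10$ in the disk coordinate. These pieces join $D_{r_1}$ to the unit circle, near the directions of the points $\lambda^iz_0$. By the choice of $m$,
\begin{equation}\label{sector}
\ov O\subset\{|\arg\zeta|\le\theta/20\}.
\end{equation}
We claim that
\begin{equation}\label{preimage}
f(z)\in\ov{O^+}\cap\Omega^+\quad\Longrightarrow\quad z\in\ov O.
\end{equation}
Indeed, let $f(z)\in O^+\cap\Omega^+$. Neither $K\cup\Sigma^+$ nor $K\cup Z$ separates $f(z)$ from $\infty$, and their intersection $K$ is connected. By Janiszewski's theorem $f(z)$ lies outside the hull of their union, and this union contains $f(K\cup\Sigma)$. So $z$ lies outside the hull of $K\cup\Sigma$, that is, $z\in O$. As $f$ is open, \eqref{preimage} follows.

Write $s=\sqrt t$ and work in the disk coordinate. For $r_2\le|\zeta|\le1-s$, the arguments of $\zeta$ and $\phi(\zeta)$ differ by $\theta+o(1)$. So at least one of these two points lies outside the sector $\{|\arg|\le\theta/4\}$. In view of \eqref{sector} and \eqref{preimage}, this shows that $\ov{O^+}$ avoids $\ov{D_{1-s}}$.

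Start a Brownian path $\beta$ at a point $\zeta$ with $|\zeta|=1-s$, and let $\beta'$ be its lift from $\phi(\zeta)$. Suppose that $\beta$ reaches $\ov{O^+}$ before hitting $K\cup Z$ or the circle of radius $1-2s$. Until that time $\beta'$ avoids both $K$ and $\phi(\D_{1-2s})\supset\D_{1-7s}$. Hence both paths stay in the annulus $\{1-7s\le|\cdot|<1\}$. By \eqref{preimage} both arrive in the sector \eqref{sector}, so one of them changes its argument by at least $\theta/5$. By (B3) and (B4), this event has probability at most $Ce^{-c/s}$.

Let $M$ be the supremum, over $|\zeta|=1-s$, of the probability of reaching $\ov{O^+}$ before $K\cup Z$. A path from the circle of radius $1-s$ hits the circle of radius $1-2s$ before the unit circle with probability at most $1/2$. From there it must return to the first circle in order to reach $\ov{O^+}$. So $M\le Ce^{-c/s}+M/2$. Consequently a path from $0$ reaches $\ov{O^+}$ before $K$ with probability at most $M+\eta\le Ce^{-c/s}$.

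Let $Q_0$ be the component of $\Omega\setminus\ov{O^+}$ containing $0$. Since $\Omega$ is simply connected and $\ov{O^+}$ is connected, the boundary of $Q_0$ in $\Omega$ is connected. It lies in $\Sigma^+\setminus\ov{D_{r_2}}$, hence in a single component $\sigma$ of $\alpha_l\cap\Omega$ for some $l\le m+1$. As it separates $\Omega$, it is all of $\sigma$, and $\sigma$ is a crosscut.
\end{proof}

We put
\begin{equation}\label{eta}
\eta_0=\pi(Q_0)+\eta,\qquad\text{so that}\qquad0<\eta_0\le Ce^{-c/\sqrt t}.
\end{equation}
The second estimate is the place where $|\lambda|=1$ is used to produce a second sheet.

\begin{lem}[Doubling]\label{doubling}
Let $Q,Q'\subset\Omega$ be full. Suppose that every point of $\Omega^+$ with two distinct preimages in $Q$ belongs to $Q'$. Then $\pi(Q')\le Ct^{-2}(\pi(Q)+\eta)$.
\end{lem}

\begin{proof}
Let $Y=f^{-1}(\ov{D_{1/4}})\setminus D_{1/3}$, and let $\tau$ be the probability that a Brownian path from $0$ hits $Y$ before $K$. We first show that
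\begin{equation}\label{tau}
\tau\ge ct^2.
\end{equation}
By \eqref{harnack} and \eqref{eta}, the domain $D=D_{1-t/2}$ is compactly contained in $Q_0\cap\Omega^+$. In particular it is bounded and avoids $Z$. The component $D'$ of $f^{-1}(D)$ containing $0$ is therefore simply connected and contained in $\Omega$. Uniformize $f:D'\to D$ to a map $b:\D\to\D$ fixing $0$, and write $|b'(0)|=1-s$. If $s<1/9$, then by Lemma~\ref{landau}(a) and the minimality of $t$ we have $(1-3\sqrt s)(1-t/2)\le1-t$. So in all cases $s\ge t^2/36$.

Let $G_D$ and $G_{D'}$ be the Green's functions with pole at $0$, and consider
\[
u(z)=G_D(f(z))-G_{D'}(z)\ge0,\qquad z\in D'.
\]
Since $|\lambda|=1$, we have $u(0)=-\log(1-s)\ge s$. The function $u$ is harmonic away from the non-zero preimages of $0$, and by \eqref{rotation} these lie in $Y$. It tends to $0$ at the finite boundary points of $D'$. Where $f(z)\notin\ov{D_{1/4}}$ we have $u\le\log4$. This applies on $\partial D_{1/3}$, by \eqref{rotation}, so $u\le\log4$ on $D_{1/3}$ as well. Thus $u\le\log4$ on $D'\setminus Y$. Stopping a Brownian path when it hits $Y\cup\partial D'$, we get $u(0)\le\tau\log4$. This proves \eqref{tau}.

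Apply the strong Markov property at the first hitting time of $Y$. It yields a non-critical point $x''\in Y\cap\Omega$ with $\pi_Q(x'')\le\pi(Q)/\tau$. Let $x=f(x'')\in\ov{D_{1/4}}$, and let $x'\in D_{1/3}$ be its preimage under the branch fixing $0$. Then $x'\ne x''$. Run a Brownian path from $x$ and lift it from both $x'$ and $x''$. Until the path hits $K\cup Z$, the two lifts avoid $K$. If the path leaves $Q'$ during this time, then at that moment one of the two distinct lifts is outside $Q$. By (B4),
\[
\pi_{Q'}(x)\le\pi_Q(x')+\pi_Q(x'')+\pi_{\Omega^+}(x).
\]
The lemma now follows from \eqref{harnack} and \eqref{tau}.
\end{proof}

\subsection*{Winding numbers}

For $y,y'\in K$ consider the harmonic function
\[
h_{y,y'}(x)=\frac1{2\pi}\operatorname{Im}\log\frac{y'-x}{y-x},\qquad x\in\Omega,
\]
where the branch is the one vanishing at $\infty$. Then $2\pi h_{y,y'}(x)$ is the increment of $\arg(z-x)$ along any path in $K$ from $y$ to $y'$. If $x\in\Omega^+$, the same is true for paths in $K\cup Z$. Define
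\[
p(a)=\inf\bigl\{\pi(\{h_{y,y'}>a\}):y,y'\in K\cap\ov{\D_R}\bigr\}.
\]
Thus $p(a)$ is small when some path in $K$ turns more than $a$ times around almost everything that is seen from $0$.

\begin{lem}\label{start}
We have $p(C_1+1)\le(Ct^{-2})^N\eta_0$.
\end{lem}

\begin{proof}
Let $\sigma\subset\alpha_l$ be the crosscut of Lemma~\ref{thin}. Joining its endpoints by an arc in $K$, we obtain a Jordan curve $\Gamma_0$ surrounding $Q_0$, which we orient positively. For $0\le i\le j:=N-l$, the curve $\Gamma_i=f^i\circ\Gamma_0$ is positive. It consists of a path in $K\cup Z$ and of the simple arc $f^i(\sigma)\subset\alpha_{l+i}$, whose endpoints lie in $K$.

Let $P_i$ be the set of points of $\Omega^+$ near which $\wind(\Gamma_i,\cdot)\ge2^i$ wherever this is defined. Then $\Omega^+\setminus P_i$ is a union of relative closures of components of $\Omega^+\setminus f^i(\sigma)$. None of these closures is compact, because an arc does not separate the sphere. So $P_i$ is full. By \eqref{argument} and positivity, a point of $\Omega^+$ with two distinct preimages in $P_i$ lies in $P_{i+1}$. Since $P_0\supset Q_0\cap\Omega^+$, Lemma~\ref{doubling} gives $\pi(P_j)\le(Ct^{-2})^j\eta_0$.

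The arc $f^j(\sigma)\subset\alpha_N$ is a graph and subtends less than a full turn at any point. So its endpoints $y,y'\in K\cap\D_R$, in the right order, satisfy $h_{y,y'}\ge2^j-1>C_1+1$ on $P_j$.
\end{proof}

We cannot iterate this much further, since the arcs $f^i(\sigma)$ eventually grow. Instead we close the loop afresh at each step along the fixed segment $I$. This loses a bounded number of turns.

\begin{lem}\label{step}
For $a\ge C_1$ we have $p(2a-C_1)\le Ct^{-2}(p(a)+\eta_0)$.
\end{lem}

\begin{proof}
We first construct a path to $\infty$ which meets $K$ only along $I$. The component of $A$ containing $x_0$ is unbounded and avoids the closed set $K\cup\sigma\cup\delta$. Follow it by a polygonal path, avoiding the same set, up to a large circle surrounding $K$, $\sigma$, $I$ and $\ov{\D_R}$. From there continue radially to $\infty$. Erase the loops of this path, and discard the part before its last point $x_1$ on $I$. Adding $[0,x_1]$, we get a simple path $\ell$ from $0$ to $\infty$. The part of $\ell$ from $x_1$ onwards avoids $K\cup\sigma$, and so it avoids $Q_0$.

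By the choice of $C_0$, a continuous argument along $\ell$ has oscillation at most $2\pi C_0$ on $\ell\cap\ov{\D_R}$. Every point of $\ov{\D_R}$ can be joined to $\ell$ along a circle centered at $0$. So a branch of $\arg z$ on $\C\setminus\ell$ has oscillation at most $2\pi(C_0+3)$ on $\ov{\D_R}\setminus\ell$. For $\xi\in(0,x_1)$, let $\ell_\xi$ be the part of $\ell$ from $\xi$ to $\infty$. Adding the principal value of $\arg((z-\xi)/z)$, we find that
\begin{equation}\label{cut}
\text{a branch of $\arg(z-\xi)$ on $\C\setminus\ell_\xi$ has oscillation at most $2\pi(C_0+4)$ on $\ov{\D_R}\setminus\ell_\xi$.}
\end{equation}

We may assume that $p(a)<1$. Choose $y,y'\in K\cap\ov{\D_R}$ such that $h=h_{y,y'}$ satisfies $\pi(\{h>a\})<\min(1,p(a)+\eta_0)$. Then $h(0)>a$. Let $Q_1$ be the component of $\{h>a\}\cap Q_0$ containing $0$, so that $\pi(Q_1)\le p(a)+2\eta_0$. We have $Q_1\cap\ell\subset[0,x_1)$. Let $\xi^*$ be the supremum of $Q_1\cap\ell$ along this segment. Choose $\xi\in Q_1\cap\ell$ so close to $\xi^*$ that a Brownian path from $0$ hits $[\xi,\xi^*]$ before $K$ with probability at most $\eta_0$. Join $0$ to $\xi$ by a path in $Q_1$. Replacing $\xi$ by the point of this path which is farthest along $\ell$, we may assume that the path meets $\ell_\xi$ only at $\xi$.

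Along a path in $K$ from $y$ to $y'$, the argument of $z-\xi$ increases by more than $2\pi a$. By \eqref{cut}, the lift of this path meets $k+1$ consecutive lifts of $\ell_\xi$, for some $k>a-C_0-5$. Lemma~\ref{loops} provides a positive closed curve $\Gamma$ with $\wind(\Gamma,\xi)=k$. It consists of a path in $K$ and a segment $I'\subset(\xi,x_1)$ with endpoints in $K$. Let $Q$ be the component of $Q_1\setminus I'$ containing $0$. It is full and contains $\xi$, so $\wind(\Gamma,\cdot)=k$ on $Q$. Since $Q_1\cap I'\subset[\xi,\xi^*]$, we have $\pi(Q)\le p(a)+3\eta_0$.

The curve $f\circ\Gamma$ consists of $f(I')$ and of a path in $K\cup Z$ whose endpoints lie in $(K\cup U)\cap\D_{R-1}$. If an endpoint is not in $K$, we extend the path to a point of $K\cap U$ by a segment in $U$, which subtends less than half a turn. Let $y_1,y_1'\in K\cap\D_R$ be the resulting endpoints. Suppose that $x\in\Omega^+$ has two distinct preimages in $Q$. By \eqref{argument} and positivity, $\wind(f\circ\Gamma,\cdot)\ge2k$ near $x$, wherever this is defined. Hence
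\[
h_{y_1,y_1'}(x)\ge2k-C_0-1>2a-C_1.
\]
Now apply Lemma~\ref{doubling} with $Q'=\{h_{y_1,y_1'}>2a-C_1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isolation}]
Since $K$ does not separate $0$ from $\infty$, there is a continuous branch of $\arg z$ on $K$. So the maximum
\[
T=\max\{h_{y,y'}(0):y,y'\in K\cap\ov{\D_R}\}
\]
exists, and $p(a)<1$ implies $T>a$. By Lemmas~\ref{start} and~\ref{step},
\[
p(C_1+2^n)\le(Ct^{-2})^{N+n}\eta_0\qquad\text{for all }n\ge0.
\]
Take $n=\lceil\log_2(1/t)\rceil$. By \eqref{eta}, the right-hand side is at most $\exp(C\log^2t-c/\sqrt t)$, which tends to $0$. Therefore $T>1/t$.

Let $y,y'$ realize $T$. The function $\log\frac{y'-x}{y-x}$ maps $\Omega$ conformally onto a simply connected domain $G$ which contains no two points differing by $2\pi i$. So every point of $G$ is within distance $2\pi$ of an unbounded connected subset of $\C\setminus G$. By (B1) and the strong Markov property, a Brownian path travels a distance $L$ before leaving $G$ with probability at most $Ce^{-cL}$. Hence $p(3T/4)\le Ce^{-cT}\le Ce^{-c/t}$. One more application of Lemma~\ref{step} gives
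\[
p(3T/2-C_1)\le Ct^{-2}(e^{-c/t}+\eta_0)<1.
\]
Thus $T>3T/2-C_1$, that is, $T<2C_1$. This contradicts $T>1/t\to\infty$.
\end{proof}

\section{Singular Values and Trapping Sets}\label{singular}

We now apply Theorem~\ref{isolation} to continuously growing families of continua, stopping when they first touch $\ov{B(w,\eps)}$. We begin with the case in which these continua are exactly invariant.

\begin{proof}[Proof of Corollary~\ref{boundaries}]
Let $w$ be a Cremer point or a generic point of a Siegel disk $\Delta\ne V$, and suppose that $w\in\ov V$. Pass to an iterate $g$ which fixes $V$ and the indifferent point in question. Let $w^*$ be any repelling periodic point. Choose a closed Jordan domain $L$ with $g(L)\subset L$: a small linearizing disk around the fixed point in $V$, or the closure of a small attracting petal of $V$. Take $\eps$ so small that Theorem~\ref{isolation} applies and $L\cap\ov{B(w,\eps)}=\emptyset$.

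If $V$ is a Siegel disk, let $K_s$ run through its closed invariant subdisks containing $L$. Otherwise, let $\gamma:[0,1]\to V$ be a path from $L$ to $B(w,\eps)$ and put $K_s=L\cup\bigcup_{n\ge0}g^n(\gamma[0,s])$. All but finitely many terms of this union lie in $L$. In both cases the sets $K_s$ are compact, path-connected, forward invariant and disjoint from any Siegel disk other than $V$, and they depend continuously on $s$. The first one to meet $\ov{B(w,\eps)}$ satisfies \eqref{K}, a contradiction.
\end{proof}

Let $\XX$ be a Cremer or Siegel cycle, and fix a generic point $w\in\partial\XX$. For an open disk $U$ centered at $w$, let $W(U)$ be the union of $\Delta_\XX$ and of all components of the sets $f^{-n}(U)$, $n\ge0$, which meet $\Delta_\XX$. Then $W(U)$ increases with $U$, and $f(W(U))\subset W(U)\cup f(U)$.

\begin{defn}[Trapping set]
The \emph{trapping set} of $\XX$, with respect to $w$, is $F=\bigcap_U\ov{W(U)}$.
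\end{defn}

This set is closed and contains $\ov{\Delta_\XX}$. It is forward invariant, since $f(F)\subset F\cup\{f(w)\}$ and $f(w)\in\ov{\Delta_\XX}$.

\begin{lem}\label{separation}
Let $w'$ be a generic point of another Cremer or Siegel cycle $\YY$, and suppose that the orbits of $w$ and $w'$ are disjoint. Then $w'\notin F$.
\end{lem}

\begin{proof}
By Corollary~\ref{boundaries} we have $w'\notin\ov{\Delta_\XX}$ and $w\notin\ov{\Delta_\YY}$. Since $w$ is recurrent, its whole orbit avoids the forward invariant set $\ov{\Delta_\YY}$. Let $p$ be a common multiple of the two periods and put $g=f^p$. Apply Theorem~\ref{isolation} to $g$, to the generic point $w'$, and to each of the points $w^*=f^i(w)$, $0\le i<p$. We use the same $\eps$ for all $i$, so small that $\ov{B(w',\eps)}$ avoids $\ov{\Delta_\XX}$. We obtain disks $U_0,\dots,U_{p-1}$, which we shrink so that they avoid $\Delta_\YY\cup\ov{B(w',\eps)}$. Choose $U$ with $f^i(U)\subset U_i$ for all $i$.

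We claim that $W(U)$ avoids $B(w',\eps)$. If not, some component of $f^{-n}(U)$, with $n\ge1$, contains a path $\gamma:[0,1]\to\C$ from a point $z\in\Delta_\XX$ to $B(w',\eps)$. Write $n+i=kp$ with $0\le i<p$, so that $g^k(\gamma)\subset U_i$. Let $L=\{z\}$ in the Cremer case. In the Siegel case let $L$ be a closed $g$-invariant subdisk of $\Delta_\XX$ containing $z$. The sets
\[
K_s=L\cup\bigcup_{0\le l<k}g^l(\gamma[0,s]),\qquad0\le s\le1,
\]
are compact and path-connected, and $g(K_s)\subset K_s\cup U_i$. They avoid $\Delta_\YY$, because each of their points lies in $L$ or is eventually mapped into $U_i$. Since $K_0=L$ avoids $\ov{B(w',\eps)}$ and $K_1$ does not, the first $K_s$ to meet this disk contradicts Theorem~\ref{isolation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be the trapping set. The orbit of $w$ avoids every Cremer cycle other than $\XX$, so by Lemma~\ref{separation} these cycles are disjoint from $F$. The grand orbit of $w$ is countable. So the lemma also shows that $F$ omits almost every boundary point of each Siegel disk not belonging to $\XX$. A point of such a disk, or of an attracting or parabolic basin, has a neighborhood whose forward orbit stays at a positive distance from $w$. This neighborhood avoids $W(U)$ for small $U$, and so the point is not in $F$.

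To find singular values we use Fatou's classical argument, as in \cite{BF17}. We claim that for every $U$, some component of some $f^{-n}(U)$ which meets $\Delta_\XX$ contains a singular value. Suppose not. Choose $z\in U\cap\Delta_\XX$. Then there are univalent branches $\phi_n$ of $f^{-n}$ on $U$ following the backward orbit of $z$ in $\Delta_\XX$. Restrict to a sequence of multiples $n$ of the period along which the multiplier of $f^n$ at the cycle tends to $1$. In the Cremer case, $\phi_n(U)$ contains a fixed neighborhood $V$ of $w$ by Koebe's theorem. In the Siegel case $\phi_n\to\operatorname{id}$ near $z$, hence on $U$ by compactness of normalized univalent maps, and the same conclusion holds for large $n$. So $f^n(V)\subset U$ for infinitely many $n$. This is impossible, since $V$ contains a repelling periodic point.

Applying the claim to $U_j=B(w,1/j)$, we get singular values $s_j$ and integers $k_j\ge0$ such that
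\[
f^{k_j}(s_j)\in U_j\qquad\text{and}\qquad f^n(s_j)\in W(U_j)\quad\text{for }0\le n\le k_j.
\]
Suppose that $s_j=v$ for infinitely many $j$. Then $v\in F$, and $w$ lies in the closure of the orbit of $v$. Hence $\partial\XX=\omega(w)\subset\omega(v)\subset F$, which is (1).

Otherwise we pass to a subsequence of distinct $s_j$. Choose $m_j\to\infty$ so slowly that
\[
\max_{i\le m_j}|f^{k_j+i}(s_j)-f^i(w)|\to0,
\]
and put $n_j=k_j+m_j$. The orbit segments accumulate on the whole orbit of $w$, and so on all of $\partial\XX$. All their finite accumulation points lie in $F$. This is (2). If in addition $f\in\BB$, then any limit point of $(s_j)$ is an accumulation point of $S(f)$. It is a singular value and it lies in $F$, together with its orbit.
\end{proof}

\begin{rem}\label{rays}
Suppose that $f$ satisfies the hypotheses of \cite{BF17}. For a multiple $p$ of the period of $\XX$, the rays fixed by $f^p$ which land in groups form, together with their landing points, a closed forward invariant graph. This graph does not contain $w$. So for small $U$ it avoids $W(U)$, and each component of $f^{-n}(U)$ in $W(U)$ lies in one of the basic regions containing $\XX$. The singular orbits found above are therefore trapped in the basic regions as in \cite[Theorem 1.3]{BF17}, and the further conclusions drawn there apply to them.
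\end{rem}

\begin{proof}[Proof of Proposition~\ref{FS}]
If $\XX$ is attracting or parabolic, let $v_\XX$ be a singular value in its immediate basin. Then $\omega(v_\XX)=\XX$, and both assertions are clear. If $\XX$ is irrationally indifferent, then case (1) of Theorem~\ref{main} holds because $S(f)$ is finite, and we let $v_\XX$ be the singular value it provides.

It remains to compare two distinct cycles $\XX$ and $\YY$. If both are attracting or parabolic, then $\omega(v_\XX)=\XX\ne\YY=\omega(v_\YY)$. If $\XX$ is irrationally indifferent, then $\partial\XX$ is contained in $\omega(v_\XX)$ but not in $\omega(v_\YY)$. In both cases the $\omega$-limit sets differ, and hence so do the grand orbits.
\end{proof}

\end{document}
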